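\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}

\newcommand{\maxpf}{\textsc{Max-PF}\xspace}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\gap}{gap}

\title{A $(3/4-\varepsilon)$-approximation for maximum-size properly colored forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Maximum-size Properly Colored Forest} problem asks for a largest forest of an edge-colored multigraph in which no two edges of the same color meet. Bai, B\'erczi, Cs\'aji and Schwarcz introduced the problem and gave a $5/9$-approximation. Bai, B\'erczi and Siemelink later obtained the factor $2/3-\varepsilon$ by a reduction to matroid $3$-parity. We give a deterministic polynomial-time $(3/4-\varepsilon)$-approximation for every fixed $\varepsilon>0$, with no restriction on the multigraph or on the number of colors. The algorithm is local search with exchanges of size polynomial in $1/\varepsilon$. Its analysis uses a fact that the reduction discards: conflicting edges always share a vertex.

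For $2$-edge-colored simple graphs, the same algorithm raises the known factor from $3/4$ to $7/8-\varepsilon$. Both $3/4$ and $7/8$ are best possible for this algorithm, whatever constant bounds the size of the exchanges.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Graphs in this paper have no loops but may have parallel edges. A graph $G=(V,E)$ with a map $c\colon E\to[k]$ is called \emph{$k$-edge-colored}, and a set of its edges is \emph{properly colored} if its edges of each color form a matching. In the \emph{Maximum-size Properly Colored Forest} problem (\maxpf), the task is to find a properly colored forest with the largest number of edges.

The problem is due to Bai, B\'erczi, Cs\'aji and Schwarcz~\cite{BBCS}. They proved that it is MAX-SNP-hard already for simple graphs with two colors, and their main theorem is a $5/9$-approximation for arbitrary multigraphs. To our knowledge, the best factor so far is $2/3-\varepsilon$, obtained by Bai, B\'erczi and Siemelink~\cite{BBS}. We improve it to $3/4-\varepsilon$.

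\subsection{Related work and connections}

\paragraph{Properly colored trees and forests.}
Borozan et al.~\cite{Borozan} studied the existence of properly colored spanning trees and showed that deciding it is NP-complete even in complete graphs. For forests, the paper~\cite{BBCS} restricts the instance to a largest vertex set that monochromatic matchings can cover, and then reduces the number of two-vertex components by local changes. It also gives better factors for simple graphs and for few colors; see Table~\ref{table:results}. The result of~\cite{BBS} supersedes all of these approximation factors except the $3/4$ for $2$-edge-colored simple graphs. It also allows an arbitrary upper bound on the number of edges of each color at each vertex.

\paragraph{Set packing and matroid parity.}
Hurkens and Schrijver~\cite{HS} showed that local search with exchanges of constant size gives a $(2/r-\varepsilon)$-approximation for $r$-set packing. Lee, Sviridenko and Vondr\'ak~\cite{LSV} extended this to matroid $r$-parity, and the case $r=3$ of their theorem is the source of the factor in~\cite{BBS}. For $3$-set packing, Cygan~\cite{Cygan} and F\"urer and Yu~\cite{FY} reached $3/4-\varepsilon$ with exchanges of logarithmic size, but their theorems do not cover an acyclicity constraint. Hajiaghayi and Mittal~\cite{HM} recently obtained the asymptotically optimal factor $(4-o(1))/r$ for $r$-matchoids. Their theorem requires $r$ to be sufficiently large, while \maxpf corresponds to $r=3$.

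\paragraph{Degree bounded forests.}
If every edge of a graph is present in each of $k$ colors, then \maxpf asks for a largest forest of maximum degree at most $k$. For $k=2$ this is the maximum path cover problem, for which Berman and Karpinski~\cite{BK} gave a $6/7$-approximation. Thiery, Traub and Widmer~\cite{TTW} gave a $5/8$-approximation for the maximum-weight forest problem with arbitrary degree bounds. For unit weights, they quote the factor $2/3-\varepsilon$ that follows from~\cite{LSV}.

\subsection{Our results}

An \emph{$\alpha$-approximation} is an algorithm whose output has at least $\alpha$ times as many edges as an optimal solution. Our main result is a polynomial-time $(3/4-\varepsilon)$-approximation for \maxpf in multigraphs. It extends to the degree bounded setting of~\cite{BBS}, and it improves to $7/8-\varepsilon$ for $2$-edge-colored simple graphs.

\begin{table}[h!]
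\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccl}
\toprule
Graphs & Colors & \cite{BBCS} & \cite{BBS} & This paper\\
\midrule
Multigraphs & $k\ge 4$ & $5/9$ & $2/3-\varepsilon$ & $3/4-\varepsilon$ (Thm.~\ref{thm:main})\\
 & $k=3$ & $4/7$ & $2/3-\varepsilon$ & $3/4-\varepsilon$ (Thm.~\ref{thm:main})\\
 & $k=2$ & $3/5$ & $2/3-\varepsilon$ & $3/4-\varepsilon$ (Thm.~\ref{thm:main})\\
\midrule
Simple graphs & $k\ge 4$ & $4/7$ & $2/3-\varepsilon$ & $3/4-\varepsilon$ (Thm.~\ref{thm:main})\\
 & $k=3$ & $5/8$ & $2/3-\varepsilon$ & $3/4-\varepsilon$ (Thm.~\ref{thm:main})\\
 & $k=2$ & $3/4$ & $2/3-\varepsilon$ & $7/8-\varepsilon$ (Thm.~\ref{thm:two})\\
\bottomrule
\end{tabular}
\caption{Approximation factors for \maxpf.}
\label{table:results}
\end{table}

The algorithm is the standard local search, and the contribution lies in its analysis. We borrow the overall plan from~\cite{HS} and~\cite{LSV}: dispose of the elements of the optimum that have few conflicts in rounds, and pay for each round with larger exchanges. The additional ingredients are a count that gains one edge in each of many components (Claim~\ref{cl:count}) and the exchange lemmas that make this count applicable.

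\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:prep} proves the exchange lemmas, and Section~\ref{sec:general} derives the main theorem from them. Section~\ref{sec:two} treats simple graphs with two colors, and Section~\ref{sec:tight} shows that both analyses are tight. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation}
Let $[k]\coloneqq\{1,\dots,k\}$ and $n\coloneqq|V|$. We write $F+e$ and $F-e$ for adding and removing a single edge. For $F\subseteq E$ and $C\subseteq V$, the set of edges of $F$ with both ends in $C$ is $F[C]$. An edge \emph{leaves} $C$ if exactly one of its ends lies in $C$. The \emph{components} of $F$ are the vertex sets of the connected components of $(V,F)$, so an isolated vertex counts as a component.

\paragraph{Forests}
Two parallel edges form a cycle. We use the \emph{augmentation property} of the graphic matroid: if $A$ and $B$ are forests and $|A|<|B|$, then $A+e$ is a forest for some $e\in B\setminus A$. In particular, all inclusionwise maximal forests in a given edge set have the same size.

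\paragraph{Slots and conflicts}
A \emph{slot} at a vertex $v$ is a pair $(v,i)$ with $i\in[k]$. An edge $uv$ of color $i$ \emph{occupies} the slots $(u,i)$ and $(v,i)$. Two distinct edges \emph{conflict} if they occupy a common slot. Thus an edge set is properly colored exactly when it contains no conflicting pair. We call a properly colored forest a \emph{solution}.

\section{Approximation algorithms}
\label{sec:approx}

All guarantees below concern Algorithm~\ref{algo:ls}, with different values of the parameter $t$. For the analysis, we fix an optimal solution $O$.

\begin{algorithm}[h!]
\caption{Local search for \maxpf with exchanges of size $t$.}\label{algo:ls}
\DontPrintSemicolon
\KwIn{An edge-colored multigraph $G=(V,E)$ and a positive integer $t$.}
\KwOut{A solution $F$.}
$F\gets\emptyset$.\;
\While{there are $X\subseteq F$ and $Y\subseteq E\setminus F$ with $|X|<|Y|\le t$ such that $(F\setminus X)\cup Y$ is a solution}{
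$F\gets(F\setminus X)\cup Y$.\;
}
\Return{$F$}\;
\end{algorithm}

\subsection{Preparations}
\label{sec:prep}

Let $F$ be a solution with $|F|<|O|$, and let $W$ be a solution with
\[
F\cap O\subseteq W\subseteq F\cup O.
\]
If $|W|>|F|$, we call $W$ an \emph{improvement} of $F$ of \emph{cost} $|W\setminus F|$. Let $\imp(F)$ be the minimum cost of an improvement of $F$. This is a positive integer, since $O$ is an improvement. If Algorithm~\ref{algo:ls} returns $F$, then $\imp(F)>t$.

If $|W|=|F|$, we call $W$ a \emph{shift} of $F$ with \emph{progress}
\[
|W\setminus F|=|F\setminus O|-|W\setminus O|.
\]
Shifts occur only in the analysis. If $F_1$ is a shift of $F$ and $W$ is an improvement of $F_1$, then the definitions give
\begin{equation}\label{eq:shift}
F\cap O\subseteq W\subseteq F\cup O\qquad\text{and}\qquad W\setminus F_1\subseteq O\setminus F.
\end{equation}

For $e\in O\setminus F$, let $N(e)$ be the set of edges of $F$ that conflict with $e$. For $S\subseteq O\setminus F$, put $N(S)\coloneqq\bigcup_{e\in S}N(e)$. As $F$ and $O$ are properly colored, the following hold.
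\begin{itemize}
\item[(N1)] $N(e)\subseteq F\setminus O$ and $|N(e)|\le2$. If $|N(e)|=2$, then each end of $e$ is incident to an edge of $N(e)$.
\item[(N2)] Each edge of $F\setminus O$ lies in $N(e)$ for at most two edges $e\in O\setminus F$.
\end{itemize}
An edge $e\in O\setminus F$ is \emph{free} if $N(e)=\emptyset$, and \emph{light} if $|N(e)|\le1$. In particular, free edges are light. A component $C$ of $F$ is \emph{flexible} if there is a properly colored tree $T$ with vertex set $C$ such that
\[
T\ne F[C]\qquad\text{and}\qquad F[C]\cap O\subseteq T\subseteq F\cup O.
\]
We call such a tree a \emph{witness} for $C$. We associate three numbers with $F$:
\begin{itemize}
\item $a(F)$ is the number of free edges;
\item $b(F)$ is the maximum size of a set $Y$ of light edges such that $F\cup Y$ is a forest;
\item $h(F)$ is the number of flexible components.
\end{itemize}

Each number corresponds to a kind of shift. Such a shift may change many edges at once. The next three lemmas show that a cheap improvement of the shifted solution needs only a few of these changes, and hence gives a cheap improvement of $F$. In all of them, $F$ is a solution with $|F|<|O|$, and $N(\cdot)$ refers to $F$.

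\begin{lem}\label{lem:free}
If $\imp(F)>2$, then $F$ has a shift $F_1$ with progress $a(F)$ such that $\imp(F)\le3\imp(F_1)$.
\end{lem}
\begin{proof}
Let $A$ be the set of free edges. Then $F\cup A$ is properly colored. Since $F$ has no improvement of cost $1$, it is a maximal forest in $F\cup A$. The set $(F\cap O)\cup A$ is contained in $O$, so we can extend it to a maximal forest $F_1$ in $F\cup A$. Then $|F_1|=|F|$, and $F_1$ is a shift with progress $|A|$.

Let $W$ be an improvement of $F_1$ of cost $s\coloneqq\imp(F_1)$, and put $S\coloneqq W\setminus F_1$. By~\eqref{eq:shift} and (N1), the forest $F_0\coloneqq F\setminus N(S)$ contains $F\cap O$ and has at least $|F|-2s$ edges. Every edge of $W\setminus F$ lies in $A\cup S$, and no such edge conflicts with an edge of $F_0$. Hence $F_0\cup W$ is properly colored.

As $|W|>|F|$, we can augment $F_0$ by edges of $W$ to a forest with $|F|+1$ edges. This forest is an improvement of $F$ of cost at most $2s+1\le3s$.
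\end{proof}

\begin{lem}\label{lem:light}
If $\imp(F)>2$, then $F$ has a shift $F_1$ with progress $b(F)$ such that $\imp(F)\le4\imp(F_1)$.
\end{lem}
\begin{proof}
Let $Y$ be a set of $b(F)$ light edges such that $F\cup Y$ is a forest. No $y\in Y$ is free, as otherwise $F+y$ would be an improvement of cost $1$. Write $N(y)=\{f_y\}$. If $f_y=f_z$ for distinct $y,z\in Y$, then $F-f_y+y+z$ is an improvement of cost $2$. So the edges $f_y$ are distinct. Let $X$ be the set of these edges. Then $F_1\coloneqq(F\setminus X)\cup Y$ is a shift with progress $|Y|$.

Let $W$ be an improvement of $F_1$ of cost $s\coloneqq\imp(F_1)$, and put $S\coloneqq W\setminus F_1$. We have $Y\subseteq F_1\cap O\subseteq W$. We also have $W\cap X=\emptyset$, because $X$ is disjoint from $F_1\cup O$. We will undo all but $3s$ of the swaps.

The set $(W\cup X)\setminus S$ is contained in the forest $F\cup Y$. Therefore every maximal forest in $W\cup X$ omits at most $s$ edges. Extending $W$ to such a forest, we obtain a set $X_0\subseteq X$ with $|X_0|\le s$ such that $W\cup(X\setminus X_0)$ is a forest. Define
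\[
X_1\coloneqq X_0\cup(X\cap N(S)),\qquad Y_1\coloneqq\{y\in Y\mid f_y\in X_1\},
\]
so that $|Y_1|=|X_1|\le3s$, and let
\[
W'\coloneqq\bigl(W\setminus(Y\setminus Y_1)\bigr)\cup(X\setminus X_1).
\]
Then $W'$ is a forest, since it is contained in $W\cup(X\setminus X_0)$. Moreover, $|W'|=|W|>|F|$, $F\cap O\subseteq W'\subseteq F\cup O$, and $W'\setminus F=S\cup Y_1$.

Both $W$ and $F$ are properly colored, so a conflict in $W'$ would be between an edge of $X\setminus X_1$ and an edge of $S\cup Y_1$. But every edge of $X$ that conflicts with an edge of $S\cup Y_1$ lies in $X_1$. Thus $W'$ is an improvement of $F$ of cost at most $4s$.
\end{proof}

\begin{lem}\label{lem:flex}
Let $\cC$ be a family of flexible components of $F$. For each $C\in\cC$, let $T_C$ be a witness with $|T_C\setminus F|\le L$. Then $F$ has a shift $F_1$ with progress $\sum_{C\in\cC}|T_C\setminus F|$ such that $\imp(F)\le(2L+1)\imp(F_1)$.
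\end{lem}
\begin{proof}
Obtain $F_1$ by replacing $F[C]$ with $T_C$ for each $C\in\cC$. Edges in different components share no vertex and hence do not conflict. So $F_1$ is a shift with the stated progress, and it has the same components as $F$.

Let $W$ be an improvement of $F_1$ of cost $s\coloneqq\imp(F_1)$. Call $C\in\cC$ \emph{touched} if it contains an end of an edge of $W\setminus F_1$. At most $2s$ components are touched. If $C\in\cC$ is not touched, then no edge of $W$ leaves $C$, and $|W[C]|\le|C|-1=|F[C]|$. Replacing $W[C]$ with $F[C]$ for all such $C$ therefore gives an improvement $W'$ of $F$. Each edge of $W'\setminus F$ lies in $W\setminus F_1$ or in $T_C\setminus F$ for a touched $C$. The cost of $W'$ is thus at most $s+2sL$.
\end{proof}

We combine the three lemmas into one statement, which bounds the loss in terms of the progress made.

\begin{lem}\label{lem:key}
Let $F$ be a solution with $|F|<|O|$ and $\imp(F)>2$. Let $q$ be a real number such that $0<q\le\max\{a(F),b(F),h(F)\}$. Then $F$ has a shift $F_1$ with some progress $p>0$ such that
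\[
\imp(F)\le\Bigl(1+\frac{p}{5q}\Bigr)^{22}\imp(F_1).
\]
\end{lem}
\begin{proof}
If $a(F)\ge q$ or $b(F)\ge q$, apply Lemma~\ref{lem:free} or Lemma~\ref{lem:light}, respectively. This suffices because $p\ge q$ and $(6/5)^{22}>4$.

Otherwise $h(F)\ge q$. Choose a witness $T_C$ for each flexible component $C$, and note that $|T_C\setminus F|\ge1$. Since $\sum_{j\ge0}2^{-j-1}=1$, there is an integer $j\ge0$ such that at least $q/2^{j+1}$ flexible components satisfy $4^j\le|T_C\setminus F|<4^{j+1}$. Apply Lemma~\ref{lem:flex} to these components with $L=4^{j+1}-1$. Writing $x\coloneqq2^j$, we get a shift $F_1$ with progress $p\ge qx/2$ and $\imp(F)\le8x^2\imp(F_1)$. By Bernoulli's inequality,
\[
\Bigl(1+\frac{p}{5q}\Bigr)^{22}\ge\Bigl(1+\frac{x}{10}\Bigr)^{22}
=\Bigl(\frac{11}{10}\Bigr)^{22}\Bigl(1+\frac{x-1}{11}\Bigr)^{22}
\ge\Bigl(\frac{11}{10}\Bigr)^{22}x^2>8x^2.\qedhere
\]
\end{proof}

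\subsection{General case}
\label{sec:general}

The idea is easiest to see when $a(F)=b(F)=h(F)=0$. Let $\Delta\coloneqq|O|-|F|$. Counting conflicts shows that there are at least $2\Delta$ light edges, and all of them lie inside components of $F$. The forest $O$ has at most $|F|$ edges inside these components. This gives $|F|\ge2\Delta$, which is the factor $2/3$. However, at least $\Delta$ components are left by an edge of $O$, and $O$ cannot induce a spanning tree on any of them. This gains one edge in each such component and gives $|F|\ge3\Delta$, which is the factor $3/4$. Lemma~\ref{lem:key} handles the case when one of the three numbers is large.

\begin{thm}\label{thm:main}
For every fixed $0<\varepsilon<1$, Algorithm~\ref{algo:ls} with $t=\lceil\varepsilon^{-22}\rceil$ is a polynomial-time $(3/4-\varepsilon)$-approximation for \maxpf in multigraphs with any number of colors.
\end{thm}
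\begin{proof}
We verify the three required properties in turn.

\paragraph{\textmd{\textit{Feasibility.}}}
The empty set is a solution, and each iteration replaces a solution with another one.

\paragraph{\textmd{\textit{Approximation factor.}}}
For a solution $F$, define
\[
\gap(F)\coloneqq3(|O|-|F|)-|F\setminus O|.
\]
Note that $\gap(F)\le3|O|$, and that $\gap(F)>0$ implies $|F|<|O|$. A shift with progress $p$ increases the gap by exactly $p$.

\begin{cl}\label{cl:count}
Every solution $F$ with $|F|<|O|$ satisfies $\gap(F)\le a(F)+3b(F)+h(F)$.
\end{cl}
\begin{proof}
Write $a,b,h$ for the three numbers. Put $\Delta\coloneqq|O|-|F|$ and $m\coloneqq|F\setminus O|$, so that $|O\setminus F|=m+\Delta$. Let $\Lambda$ be the set of light edges. By (N1) and (N2),
\begin{equation}\label{eq:lower}
|\Lambda|+a=\sum_{e\in O\setminus F}\bigl(2-|N(e)|\bigr)\ge2(m+\Delta)-2m=2\Delta.
\end{equation}

Choose $Y\subseteq\Lambda$ of size $b$ such that $F^+\coloneqq F\cup Y$ is a forest. By the maximality of $Y$, no light edge leaves a component of $F^+$. Call a component of $F^+$ \emph{open} if some edge of $O$ leaves it.

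There are at least $\Delta-b$ open components. This is trivial if $\Delta\le b$. Otherwise $F^+$ can be augmented by $|O|-|F^+|=\Delta-b$ edges of $O$. After contracting the components of $F^+$, these edges form a forest on the open components, which proves the bound.

At most $b$ open components contain an edge of $Y$. The others are components of $F$, and at most $h$ of them are flexible. Hence at least $\Delta-2b-h$ open components are non-flexible components of $F$. Let $C$ be one of them, and let $e\in O$ leave $C$. Then $e\notin F$ and $e$ is not light. By (N1), the end of $e$ in $C$ is incident to an edge of $F\setminus O$, so $F[C]\ne O[C]$. If $O[C]$ were a spanning tree of $C$, it would therefore be a witness for $C$. As $C$ is not flexible, we conclude that $|O[C]|\le|C|-2$.

Every other component $C$ of $F^+$ satisfies $|O[C]|\le|C|-1$. Each edge of $(F\cap O)\cup\Lambda$ lies inside a component of $F^+$. Summing over all components of $F^+$, we obtain
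\[
(|F|-m)+|\Lambda|\le\sum_C|O[C]|\le|F^+|-(\Delta-2b-h)=|F|-\Delta+3b+h.
\]
Together with~\eqref{eq:lower}, this gives $3\Delta-m\le a+3b+h$.
\end{proof}

\begin{cl}\label{cl:cost}
Every solution $F$ with $\gap(F)>0$ satisfies $\imp(F)\le2\bigl(3|O|/\gap(F)\bigr)^{22}$.
\end{cl}
\begin{proof}
Take a counterexample $F$ with $|F\setminus O|$ minimum. The claimed bound is at least $2$, so $\imp(F)>2$. By Claim~\ref{cl:count}, Lemma~\ref{lem:key} applies with $q=\gap(F)/5$. Let $F_1$ be the resulting shift and $p>0$ its progress. Then $\gap(F_1)=\gap(F)+p$ and $|F_1\setminus O|<|F\setminus O|$, so the claim holds for $F_1$. Consequently,
\[
\imp(F)\le\Bigl(\frac{\gap(F)+p}{\gap(F)}\Bigr)^{22}\cdot2\Bigl(\frac{3|O|}{\gap(F)+p}\Bigr)^{22}
=2\Bigl(\frac{3|O|}{\gap(F)}\Bigr)^{22},
\]
a contradiction.
\end{proof}

Now let $F$ be the output of the algorithm, and suppose that $|F|<(3/4-\varepsilon)|O|$. Then
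\[
\gap(F)\ge3|O|-4|F|>4\varepsilon|O|.
\]
Claim~\ref{cl:cost} gives $\imp(F)\le2(3/4)^{22}\varepsilon^{-22}\le t$. The algorithm would thus not have stopped at $F$, a contradiction.

\paragraph{\textmd{\textit{Time complexity.}}}
Each iteration increases $|F|$, so there are at most $n-1$ iterations. A search for an exchange examines at most $(|E|+1)^{2t}$ pairs $(X,Y)$, and each pair can be tested in polynomial time.
\end{proof}

The theorem extends to the setting of~\cite{BBS}. Given nonnegative integers $g_i(v)$ for $i\in[k]$ and $v\in V$, a forest is \emph{$g$-properly colored} if it has at most $g_i(v)$ edges of color $i$ at $v$ for all $i$ and $v$. For $k=1$, these are the forests with arbitrary degree bounds.

\begin{cor}\label{cor:g}
For every fixed $\varepsilon>0$, there is a polynomial-time $(3/4-\varepsilon)$-approximation for finding a $g$-properly colored forest of maximum size.
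\end{cor}
\begin{proof}
The proofs above use only two properties of slots: each slot belongs to one vertex, and each edge occupies exactly one slot at each of its ends. So Theorem~\ref{thm:main} holds for conflict-free forests in any system of slots with these properties.

We may assume that $g_i(v)\le n$. Give each vertex $v$ the slots $(v,i,x)$ with $i\in[k]$ and $1\le x\le g_i(v)$. Replace each edge $uv$ of color $i$ with $g_i(u)g_i(v)$ parallel copies, one occupying each pair of slots $(u,i,x)$, $(v,i,y)$. A forest contains at most one copy of each edge, so a conflict-free forest gives a $g$-properly colored forest of the same size. Conversely, given a $g$-properly colored forest, numbering its edges of each color at each vertex gives a conflict-free forest of the same size.
\end{proof}

\subsection{Simple graphs with two colors}
\label{sec:two}

With two colors, every component of a solution is an alternating path. In a simple graph, we can then replace Claim~\ref{cl:count} with a stronger count. The witnesses come from path rotations in the manner of P\'osa~\cite{Posa}.

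\begin{thm}\label{thm:two}
For every fixed $0<\varepsilon<1$, Algorithm~\ref{algo:ls} with $t=\lceil2\exp(12/\varepsilon)\rceil$ is a polynomial-time $(7/8-\varepsilon)$-approximation for \maxpf in $2$-edge-colored simple graphs.
\end{thm}
\begin{proof}
Feasibility and the running time follow as in Theorem~\ref{thm:main}. In the next two claims, $F$ is any solution with $|F|<|O|$.

Call a slot \emph{exposed} if it is occupied by an edge of $O$ but by no edge of $F$. An edge of $O$ that occupies an exposed slot is light. Each component of $F$ has exactly two slots not occupied by $F$. Unless the component is a single vertex, there is one at each end of the path.

\begin{cl}\label{cl:path}
Let $C$ be a non-flexible component of $F$ that no light edge leaves. If $C$ has an exposed slot, then $|F[C]|\ge4$. If it has two, then $|F[C]|\ge7$.
\end{cl}
\begin{proof}
Let $v_1,\dots,v_\ell$ be the vertices of the path $F[C]$ in order, and suppose that $e\in O$ occupies an exposed slot at $v_1$. Since $e$ is light, it does not leave $C$. Thus $e=v_1v_i$, and $i\ge3$ because $G$ is simple and $e\notin F$.

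The cycle in $F[C]+e$ contains an edge $f\notin O$. If $e$ were free, then $F[C]+e-f$ would be a witness. So $e$ conflicts with exactly one edge of $F$, and the conflict is at $v_i$. If that edge were $v_{i-1}v_i$, then $F[C]+e-v_{i-1}v_i$ would be a witness. Therefore $i<\ell$ and $N(e)=\{v_iv_{i+1}\}$. The cycle $v_1v_2\dots v_iv_1$ is then properly colored with two colors, so $i$ is even. Hence $i\ge4$ and $\ell\ge5$, which proves the first statement.

Suppose that there is also an exposed slot at $v_\ell$. By symmetry, it is occupied by an edge $e'=v_\ell v_j$ of $O$ with $1<j\le\ell-3$ and $N(e')=\{v_{j-1}v_j\}$. Assume that $j\le i$. Deleting $v_{j-1}v_j$ and $v_iv_{i+1}$, neither of which is in $O$, splits the path into
\[
v_1\dots v_{j-1},\qquad v_j\dots v_i,\qquad v_{i+1}\dots v_\ell.
\]
The edge $e$ joins the first part to the second, and $e'$ joins the third part to the second. The resulting tree is properly colored, so it is a witness, a contradiction. Thus $4\le i<j\le\ell-3$, and $\ell\ge8$.
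\end{proof}

\begin{cl}\label{cl:count2}
$7|O|-8|F|\le14b(F)+7h(F)$.
\end{cl}
\begin{proof}
Let $Y$ be a set of $b(F)$ light edges such that $F\cup Y$ is a forest. If a light edge leaves a component of $F$, then some edge of $Y$ leaves it too, by the maximality of $Y$. So Claim~\ref{cl:path} applies to all but at most $2b(F)+h(F)$ components.

Each exceptional component has at most two exposed slots, and every other component $C$ has at most $\frac27|F[C]|$. Since $O$ occupies $2|O|$ slots and $F$ occupies $2|F|$, at least $2(|O|-|F|)$ slots are exposed. Therefore
\[
2(|O|-|F|)\le2\bigl(2b(F)+h(F)\bigr)+\tfrac27|F|,
\]
which rearranges to the claim.
\end{proof}

Now let $F$ be the output of the algorithm, and suppose that $|F|<(7/8-\varepsilon)|O|$. Put $\gamma\coloneqq7|O|-8|F|$, so that $\gamma>8\varepsilon|O|$. We show that every solution $F'$ with $|F'|=|F|$ satisfies
\begin{equation}\label{eq:exp}
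\imp(F')\le2\exp\bigl(93|F'\setminus O|/\gamma\bigr).
\end{equation}
Take a counterexample $F'$ with $|F'\setminus O|$ minimum. Then $\imp(F')>2$, and by Claim~\ref{cl:count2} we may apply Lemma~\ref{lem:key} to $F'$ with $q=\gamma/21$. We get a shift $F_1$ with progress $p>0$ and
\[
\imp(F')\le\Bigl(1+\frac{21p}{5\gamma}\Bigr)^{22}\imp(F_1)\le\exp(93p/\gamma)\imp(F_1).
\]
Since $|F_1\setminus O|=|F'\setminus O|-p$, inequality~\eqref{eq:exp} holds for $F_1$. It then holds for $F'$ as well, a contradiction.

Applying~\eqref{eq:exp} to $F$ and using $|F\setminus O|\le|O|$, we get $\imp(F)\le2\exp(12/\varepsilon)\le t$. This contradicts the termination of the algorithm at $F$.
\end{proof}

\subsection{Tight examples}
\label{sec:tight}

No constant value of $t$ takes Algorithm~\ref{algo:ls} beyond $3/4$ or $7/8$, respectively. As is usual in lower bounds for local search, the examples are built from graphs of large girth. We use the theorem of Erd\H{o}s and Sachs~\cite{ES} that for all integers $d\ge2$ and $\lambda\ge3$, there is a finite simple $d$-regular graph of girth at least $\lambda$.

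\begin{thm}\label{thm:tight}
For every positive integer $t$ and every $\delta>0$, there is a $2$-edge-colored multigraph on which Algorithm~\ref{algo:ls} can return a solution of size less than $(3/4+\delta)|O|$. There is also a $2$-edge-colored simple graph on which it can return a solution of size less than $(7/8+\delta)|O|$.
\end{thm}
\begin{proof}
Let $r=2$ for the first statement and $r=4$ for the second. Take an integer $\lambda>\max\{t,2\}$ and a simple $2r$-regular graph $H$ of girth at least $\lambda$. Let $n_H$ be its number of vertices.

For each vertex $x$ of $H$, create a \emph{block} on new vertices $x_1,\dots,x_{2r}$. It contains the path $P_x=x_1x_2\dots x_{2r}$, in which $x_jx_{j+1}$ is red for odd $j$ and blue for even $j$. It also contains two further blue edges $x_1x_r$ and $x_{r+1}x_{2r}$. Assign the $2r$ edges of $H$ at $x$ bijectively to the vertices of the block. For each edge of $H$, join the two vertices assigned to it by a red edge, called a \emph{link}. The resulting graph is simple if $r=4$.

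Let $F$ be the union of the paths $P_x$, so that $|F|=(2r-1)n_H$. The algorithm can reach $F$ by adding its edges one at a time. We show that it then stops.

The blue edge $x_rx_{r+1}$ is a bridge of its block and conflicts with both further blue edges. So $P_x$ is the only properly colored spanning tree of the block, and it occupies every red slot of the block. Hence a solution that contains a link incident to a block has at most $2r-2$ edges inside that block. Let $W$ be a solution with $|W\setminus F|\le t$, and let $j$ be its number of links. As $j\le t<\lambda$, these links correspond to a forest in $H$, so they meet at least $j$ blocks. Thus $|W|\le j+(2r-1)n_H-j=|F|$.

On the other hand, the links form a red perfect matching, and the blue edges other than the edges $x_rx_{r+1}$ form a blue perfect matching. Their union has $2rn_H$ edges and consists of alternating cycles. The links of each cycle form a closed trail in $H$, so each cycle has at least $\lambda$ edges. Deleting one edge from each cycle shows that $|O|\ge(1-1/\lambda)\cdot2rn_H$. Therefore
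\[
\frac{|F|}{|O|}\le\frac{2r-1}{2r}\cdot\frac{\lambda}{\lambda-1},
\]
and both statements follow by taking $\lambda$ large.
\end{proof}

\section{Conclusions}
\label{sec:conc}

As the exchange size grows, the worst-case ratio of local search for \maxpf tends to exactly $3/4$ in multigraphs and to exactly $7/8$ in $2$-edge-colored simple graphs. The following questions remain open.

\begin{enumerate}
\item Can the factor $3/4$ be exceeded in polynomial time? Theorem~\ref{thm:tight} concerns only Algorithm~\ref{algo:ls} with constant $t$. Natural candidates are exchanges of logarithmic size, as in~\cite{Cygan,FY}, and an objective that also rewards cycles, as in~\cite{BK}.
\item We did not optimize the exponent $22$. Can the factor $3/4-\varepsilon$ be achieved with a running time whose degree does not depend on $\varepsilon$?
\item For the maximum-weight version, \cite{BBS} gives the factor $1/(2+\varepsilon)$. Shifts preserve size but not weight, so our analysis does not apply. Can the component structure be used there as well?
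\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBCS}
Y.~Bai, K.~B\'erczi, G.~Cs\'aji, and T.~Schwarcz.
Approximating maximum-size properly colored forests.
\emph{European Journal of Combinatorics}, 132:104269, 2026. arXiv:2402.00834.

\bibitem{BBS}
Y.~Bai, K.~B\'erczi, and J.~K. Siemelink.
Approximating maximum properly colored forests via degree bounded independent sets.
arXiv:2511.18263, 2025.

\bibitem{BK}
P.~Berman and M.~Karpinski.
8/7-approximation algorithm for (1,2)-TSP.
In \emph{Proceedings of SODA}, pages 641--648, 2006.

\bibitem{Borozan}
V.~Borozan, W.~Fernandez de La~Vega, Y.~Manoussakis, C.~Martinhon, R.~Muthu, H.~P. Pham, and R.~Saad.
Maximum colored trees in edge-colored graphs.
\emph{European Journal of Combinatorics}, 80:296--310, 2019.

\bibitem{Cygan}
M.~Cygan.
Improved approximation for 3-dimensional matching via bounded pathwidth local search.
In \emph{Proceedings of FOCS}, 2013.

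\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{FY}
M.~F\"urer and H.~Yu.
Approximating the $k$-set packing problem by local improvements.
In \emph{Proceedings of ISCO}, 2014.

\bibitem{HM}
M.~Hajiaghayi and D.~Mittal.
Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection.
arXiv:2612.07662, 2026.

\bibitem{HS}
C.~A.~J. Hurkens and A.~Schrijver.
On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems.
\emph{SIAM Journal on Discrete Mathematics}, 2(1):68--72, 1989.

\bibitem{LSV}
J.~Lee, M.~Sviridenko, and J.~Vondr\'ak.
Matroid matching: the power of local search.
\emph{SIAM Journal on Computing}, 42(1):357--379, 2013.

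\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Mathematics}, 14(4):359--364, 1976.

\bibitem{TTW}
T.~Thiery, V.~Traub, and N.~Widmer.
Approximation algorithms for maximum-weight degree-bounded forests.
arXiv:2611.01875, 2026.

\end{thebibliography}

\end{document}
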